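\documentclass[a4paper, twoside]{amsart}
\usepackage{amsthm, amsmath, amssymb, mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\setC}{\mathbb{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Media with a double light cone]
{Media with a double light cone:\\ a short proof of Dahl's classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Dahl proved that an invertible skewon-free electromagnetic medium
  whose Fresnel surface consists of two distinct light cones belongs,
  at each point, to one of three explicit classes. His proof combines
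  the $23$ normal forms for area metrics with Gr\"obner basis
  computations. We give an elementary proof that uses neither. By
  differentiating a $3\times 3$ determinant along one of the cones and
  taking the square root of a polynomial, we show that the medium is a
  linear combination of the identity, a Hodge operator and a term of
  rank one. The three classes then follow from the two canonical forms
  of a $2$-form in Minkowski space.
\end{abstract}

\maketitle

In pre-metric electrodynamics, a linear medium on a $4$-manifold $N$
is a tensor $\kappa$ that maps $2$-forms to $2$-forms. The wave
covectors that the medium admits at a point $p$ form a quartic cone
$\cF\subset T_p^\ast N$, the \emph{Fresnel surface} \cite{OFR, HO}.
We consider the problem of recovering $\kappa\vert_p$ from $\cF$ when
$\kappa$ is real and \emph{skewon-free}, which is the model for a
medium without dissipation. Favaro and Bergamin \cite{FB} solved this
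problem when $\cF$ is a single light cone; see also
\cite{DahlSingle}. Dahl \cite[Theorem 2.1]{Dahl} solved it when $\cF$
is a union of two distinct light cones. He found three classes of
media, and gave the medium and the two cones in coordinates for each
class.

Dahl's proof starts from the $23$ normal forms of Schuller, Witte and
Wohlfarth \cite{SWW}. A geometric argument discards $16$ of them. For
each of the other seven, the Fresnel polynomial is equated with a
product of two unknown quadratic forms, and the unknowns are
eliminated by computer. His later tensorial description of the same
media \cite{DahlRep} also rests on the normal forms and on computer
algebra. We know of no earlier proof that avoids these tools.

The purpose of this paper is to prove Dahl's theorem, restated as
Theorem \ref{thm:main}, by hand and directly from the definition of
$\cF$. The idea is to work with only one of the two cones, say that of
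a metric $g$, and with the quadratic form $q$ given by
$F\mapsto \kappa F\wedge F$. There are three steps.
\begin{enumerate}
\item Differentiating the Fresnel equation along the cone shows that
  $q$ is degenerate on each plane of $g$-null fields (Proposition
  \ref{prop:tangent}).
\item In complex notation this is a polynomial identity
  $h(u,v)^2=P(u)\overline P(v)$. Hence $P$ is a square, and this gives
  $\kappa F=\alpha F+\beta\,{\ast F}\pm\langle A,F\rangle A$ for a
  $2$-form $A$ (Proposition \ref{prop:rep}).
\item A non-null $A$ gives Metaclasses I and IV of \cite{SWW}, and a
  null $A$ gives Metaclass II. No other case arises.
\end{enumerate}

Several ingredients are known. Up to the term $\alpha F$, the media in
step (2) are among the \emph{generalised $Q$-media} of Lindell and
Wall\'en \cite{LW}, whose Fresnel polynomial is known to factorise;
see \cite[equation (22)]{FB}. That media with a double light cone have
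a representation of this kind was shown in \cite{DahlRep}. There the
representation is reached through the normal forms, whereas here the
normal forms are read off from it. Step (1) is a version of the
classical fact that the singular lines of a quadratic line complex are
tangent to its Kummer surface \cite{Jessop}; for the translation into
optics, which goes back to Bateman, see \cite[Section 1.4]{BFIH}.
Step (2) uses the Riemann--Silberstein vector $E+iB$, and splits $q$
in the way that a curvature tensor is split in spinor calculus
\cite{PR}. The absence of planes in $\cF$ is also exploited in
\cite{SWW, Dahl, DahlRep}. Our contribution is the direct derivation
of the representation by steps (1) and (2). The known facts that we
need are proved again below.

\section{Maxwell's equations at a point}

We fix $p\in N$ and write $V=T_p^\ast N$. Every basis $e^0,\ldots,e^3$
of $V$ has the form $e^i=dx^i\vert_p$ for some coordinates around $p$,
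so we may speak of bases instead of coordinates. We write
$\xi=\xi_ie^i$, $e^{ij}=e^i\wedge e^j$, and so on. A \emph{plane} is a
$2$-dimensional real linear subspace. For a symmetric bilinear form
such as $g$ we abbreviate $g(\xi,\xi)$ to $g(\xi)$.

A \emph{Lorentz form} is a symmetric bilinear form $g$ on $V$ with
signature $(+---)$ or $(-+++)$, and its \emph{light cone} is
$N(g)=\{\xi\in V: g(\xi)=0\}$. Since $g$ acts on covectors, the
corresponding Lorentz metric has the inverse matrix. We extend $g$ to
$\Lambda^kV$ by
$g(a_1\wedge\cdots\wedge a_k,\,b_1\wedge\cdots\wedge b_k)
=\det\big(g(a_i,b_j)\big)$.

\subsection{Skewon-free media}
The pre-metric Maxwell equations are $dF=0$ and $d(\kappa F)=j$. At
$p$ the medium is a real linear map $\Lambda^2V\to\Lambda^2V$, which
we also denote by $\kappa$. Given a non-zero $\omega\in\Lambda^4V$, we
define bilinear forms on $\Lambda^2V$ by
\[
  F\wedge G=\langle F,G\rangle\,\omega,\qquad
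  q(F,G)=\langle\kappa F,G\rangle .
\]
The first is symmetric and non-degenerate. The medium is
\emph{skewon-free} if $q$ is symmetric, and we assume this throughout.
Then the quadratic form $q(F)$ determines $\kappa$.

\subsection{The matrix of $\kappa$ and the Hodge operator}
\label{sec:hodge}
As in \cite{Dahl}, a basis of $V$ gives the ordered basis
$e^{01},e^{02},e^{03},e^{23},e^{31},e^{12}$ of $\Lambda^2V$. We denote
the components of a $2$-form by $(E,B)\in\setR^3\times\setR^3$, and
the \emph{matrix of $\kappa$} acts on these as on a column. If
$e^{0123}=\omega$, then $\langle F,F\rangle=2E\cdot B$.

Let $g$ have signature $(+---)$, and let $\omega=e^{0123}$ for a basis
in which $g=\diag(1,-1,-1,-1)$. Any basis with these two properties
will be called a \emph{frame}. We fix the sign of the Hodge operator
by $\langle \ast F,G\rangle=-g(F,G)$. In a frame,
$\ast(E,B)=(-B,E)$. Thus, if we identify $F$ with $z=E+iB\in\setC^3$,
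then $\ast$ is multiplication by $i$, and
\begin{equation}
\label{eq:zz}
  z\cdot z\;=\;z_1^2+z_2^2+z_3^2\;=\;-g(F)+i\langle F,F\rangle .
\end{equation}
A $2$-form $F$ is \emph{null} if $z\neq0$ and $z\cdot z=0$. Let us
recall the two canonical forms, writing $\xi^\perp$ for the
$g$-orthogonal complement of $\xi$.

\smallskip
(a) \emph{If $F$ is null, then $\spn\{F,\ast F\}=\xi\wedge\xi^\perp$
  for a non-zero $\xi\in N(g)$.} Indeed, $E$ and $B$ are orthogonal
and of equal length, so after a rotation of $e^1,e^2,e^3$ and a
scaling of $F$ we have $z=(1,i,0)$. Then $F=\xi\wedge e^1$ and
$\ast F=-\xi\wedge e^2$ with $\xi=e^0+e^3$.

\smallskip
(b) \emph{If $F$ is not null, then $F\in\spn\{e^{03},e^{12}\}$ in some
  frame.} Indeed, $F$ is a complex multiple of a $2$-form $F_0$ with
$z_0\cdot z_0=1$. By \eqref{eq:zz}, $F_0$ is decomposable and
$g(F_0)=-1$. Hence $F_0=e^{03}$ in some frame, and there
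$\ast F_0=e^{12}$.

\subsection{The Fresnel surface}
Take a basis with $e^{0123}=\omega$ and write
$\kappa e^{ij}=\frac12\kappa^{ij}_{kl}e^{kl}$. The \emph{Fresnel
  polynomial}, that is, the quartic form of the Tamm--Rubilar tensor
density, is
\begin{equation}
\label{eq:TR}
  f(\xi)=\frac1{48}\,
  \kappa^{a_1a_2}_{b_1b_2}\kappa^{a_3i}_{b_3b_4}\kappa^{a_4j}_{b_5b_6}\,
  \varepsilon^{b_1b_2b_5k}\varepsilon^{b_3b_4b_6l}
  \varepsilon_{a_1a_2a_3a_4}\,\xi_i\xi_j\xi_k\xi_l .
\end{equation}
The permutation symbols transform by determinants, so $f$ depends only
on $\kappa$ and $\omega$, and a change of $\omega$ only rescales $f$.
The \emph{Fresnel surface} is $\cF=\{\xi\in V:f(\xi)=0\}$.

\begin{definition}
  $\cF$ is a \emph{double light cone} if it is the union of two
  distinct light cones.
\end{definition}

A Lorentz form cannot vanish identically on a plane, so a light cone
meets a plane in at most two lines. Hence \emph{a union of two light
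  cones contains no plane}.

We use \eqref{eq:TR} only through the following standard formula
\cite{OFR, HO}.

\begin{proposition}
\label{prop:det}
  If $e^{0123}=\omega$, then $f(e^0)=\det M$, where
  $M^{ab}=q(e^{0a},e^{0b})$ for $a,b\in\{1,2,3\}$. Consequently, a
  non-zero $\xi$ lies in $\cF$ if and only if $q$ is degenerate on the
  $3$-dimensional space $\xi\wedge V$.
\end{proposition}

\begin{proof}
  Put $i=j=k=l=0$ in \eqref{eq:TR}. In a non-zero term, one of
  $a_1,a_2$ is $0$ and all other summation indices lie in $\{1,2,3\}$.
  For indices in this range,
  $\kappa^{0a}_{bc}=\varepsilon_{bcd}M^{ad}$. The choice between $a_1$
  and $a_2$, the sum over $b_1,b_2$ and the sum over $b_3,b_4$ each
  give a factor $2$, so
  \[
    f(e^0)=\frac{8}{48}\,\varepsilon_{aa_3a_4}\varepsilon_{b_5b_6d}\,
    M^{ab_5}M^{a_3b_6}M^{a_4d}=\det M .
  \]
  Any non-zero $\xi$ can serve as $e^0$, which gives the second claim.
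\end{proof}

The next two propositions are the core of the proof. From now on $g$,
$\omega$ and $\ast$ are as in Section \ref{sec:hodge}.

\begin{proposition}
\label{prop:tangent}
  Suppose that $\cF$ contains $N(g)$ and contains no plane. Then $q$
  is degenerate on the plane $\xi\wedge\xi^\perp$ for every non-zero
  $\xi\in N(g)$.
\end{proposition}

\begin{proof}
  Gram determinants in this proof are taken with respect to $q$. Let
  $\xi,b,c$ be a basis of $\xi^\perp$, and suppose that the Gram
  determinant $\delta$ of $\xi\wedge b,\ \xi\wedge c$ is non-zero. As
  $\xi\in\cF$, there is a non-zero $F=\xi\wedge a$ with
  $q(F,\xi\wedge V)=0$. Since $\delta\neq0$, we have
  $a\notin\xi^\perp$.

  For $\zeta\in V$ let $\Delta(\zeta)$ be the Gram determinant of
  $\zeta\wedge a,\ \zeta\wedge b,\ \zeta\wedge c$. By Proposition
  \ref{prop:det}, $\Delta$ vanishes on $N(g)$, and the tangent space
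  of $N(g)$ at $\xi$ is $\xi^\perp$. At $\zeta=\xi$ the first row and
  the first column of the Gram matrix vanish, so its only non-zero
  cofactor is $\delta$. Therefore
  \[
    0=d\Delta\vert_\xi(\eta)=2\delta\,q(F,\eta\wedge a),
    \qquad \eta\in\xi^\perp .
  \]
  Since $V=\xi^\perp\oplus\setR a$, it follows that
  $q(F,a\wedge V)=0$. Every non-zero $\zeta\in\spn\{\xi,a\}$ now
  satisfies both $F\in\zeta\wedge V$ and $q(F,\zeta\wedge V)=0$. Thus
  $\cF$ contains the plane $\spn\{\xi,a\}$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:rep}
  Suppose that $\cF$ contains $N(g)$ and contains no plane. Then there
  are $\alpha,\beta\in\setR$, $\rho\in\{\pm1\}$ and $A\in\Lambda^2V$
  such that
  \begin{equation}
  \label{eq:rep}
    \kappa F=\alpha F+\beta\,{\ast F}+\rho\,\langle A,F\rangle A,
    \qquad F\in\Lambda^2V .
  \end{equation}
\end{proposition}

\begin{proof}
  Sorting the terms of $q$ by their degrees in $z$ and $\bar z$, we
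  write
  \[
    q(z)=\re S(z)+H(z),
  \]
  where $S$ is a complex quadratic form and
  $H(z)=\sum H_{jk}z_j\bar z_k$ is Hermitian. The Gram determinant of
  $q$ on $z,iz$ is $H(z)^2-|S(z)|^2$. By (a) and Proposition
  \ref{prop:tangent}, it vanishes for every null $z$, and in
  particular for
  \[
    z(u)=\big(1-u^2,\ i(1+u^2),\ 2u\big),\qquad u\in\setC .
  \]
  Let $P(u)=S(z(u))$ and $h(u,v)=\sum H_{jk}z_j(u)\bar z_k(v)$, where
  a bar on a polynomial conjugates its coefficients. Then
  \begin{equation}
  \label{eq:square}
    h(u,v)^2=P(u)\,\overline P(v)
  \end{equation}
  holds whenever $v=\bar u$, and hence holds in $\setC[u,v]$. It
  follows that $P=\phi^2$ for a polynomial $\phi$ of degree at most
  $2$: this is clear if $P=0$, and otherwise we fix a $v$ with
  $\overline P(v)\neq0$. Now \eqref{eq:square} gives
  $h(u,v)=\rho\,\phi(u)\bar\phi(v)$ with $\rho\in\{\pm1\}$.

  The three components of $z(u)$ form a basis for the polynomials of
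  degree at most $2$. Hence $\phi(u)=\ell(z(u))$ for a complex linear
  form $\ell$, and comparing coefficients of $z_j(u)\bar z_k(v)$ gives
  $H=\rho|\ell|^2$. Moreover, substitution of $z(u)$ maps the
  $6$-dimensional space of quadratic forms onto the $5$-dimensional
  space of polynomials of degree at most $4$, so its kernel is spanned
  by $z\cdot z$. Thus $S=\ell^2+(\beta-i\alpha)\,z\cdot z$ for some
  $\alpha,\beta\in\setR$, and by \eqref{eq:zz},
  \[
    q(F)=\alpha\langle F,F\rangle-\beta g(F)
         +\re\big(\ell(z)^2\big)+\rho\,|\ell(z)|^2 .
  \]
  The last two terms add up to $2(\re\ell)^2$ if $\rho=1$ and to
  $-2(\im\ell)^2$ if $\rho=-1$. In both cases the sum is
  $\rho\langle A,F\rangle^2$ for a real $2$-form $A$, and
  \eqref{eq:rep} follows.
\end{proof}

Finally we need the known factorisation of $f$ for such media.

\begin{proposition}
\label{prop:factor}
  If $\kappa$ is given by \eqref{eq:rep}, then
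  \[
    f(\xi)=\beta^2\,g(\xi)\,g'(\xi),\qquad\text{where}\quad
    g'(\xi)=\beta g(\xi)+\rho\,g(\xi\wedge A).
  \]
\end{proposition}

\begin{proof}
  Both sides are homogeneous quartic polynomials, so it is enough to
  compare them when $g(\xi)=1$. Then $\xi=e^0$ in some frame. If
  $A=(E,B)$ in this frame, then $M=\beta I+\rho BB^t$. Hence
  $\det M=\beta^2(\beta+\rho|B|^2)$, and $|B|^2=g(e^0\wedge A)$.
\end{proof}

\section{Classification of media with a double light cone}

The \emph{Segre type} of $\kappa$ lists the sizes of its Jordan blocks
over $\setC$. An entry $m$ denotes a block of size $m$ with a real
eigenvalue, and $k\overline k$ denotes two blocks of size $k$ with
conjugate non-real eigenvalues. The following is
\cite[Theorem 2.1]{Dahl}, except that $\kappa$ is not required to be
invertible.

\begin{theorem}
\label{thm:main}
  Suppose that $\kappa$ is skewon-free and that $\cF$ is a double
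  light cone. Then $\kappa$ has one of the three Segre types below,
  and there is a basis in which its matrix has the corresponding form,
  with all $\alpha_j\in\setR$ and all $\beta_j>0$. In every such basis
  the stated relations hold, and $\cF=N(g_+)\cup N(g_-)$ for the
  stated Lorentz forms $g_\pm$.
  \begin{enumerate}
  \item \textbf{Metaclass I}, type
    $[1\overline1\,1\overline1\,1\overline1]$. The matrix is
    \[
      \begin{pmatrix}
        \diag(\alpha_1,\alpha_2,\alpha_3)&\diag(-\beta_1,-\beta_2,-\beta_3)\\
        \diag(\beta_1,\beta_2,\beta_3)&\diag(\alpha_1,\alpha_2,\alpha_3)
      \end{pmatrix}.
    \]
    For $\{i,j,k\}=\{1,2,3\}$ put
    \[
      D_i=\frac{(\alpha_j-\alpha_k)^2+\beta_j^2+\beta_k^2}{\beta_j\beta_k},
      \qquad t_i^\pm=\frac12\Big(-D_i\pm\sqrt{D_i^2-4}\Big).
    \]
    Exactly one $i$ satisfies $D_i=2$ and $D_j=D_k$, and
    $g_\pm=\diag(1,t_1^\pm,t_2^\pm,t_3^\pm)$.

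  \item \textbf{Metaclass II}, type $[2\overline2\,1\overline1]$. The
    matrix is
    \[
      \begin{pmatrix}
        \alpha_1&-\beta_1&0&0&0&0\\
        \beta_1&\alpha_1&0&0&0&0\\
        0&0&\alpha_2&0&0&-\beta_2\\
        0&1&0&\alpha_1&\beta_1&0\\
        1&0&0&-\beta_1&\alpha_1&0\\
        0&0&\beta_2&0&0&\alpha_2
      \end{pmatrix}.
    \]
    We have $\alpha_1=\alpha_2$, $\beta_1=\beta_2$ and
    $g_\pm(\xi)=\pm\xi_0^2+\beta_1(2\xi_0\xi_3-\xi_1^2-\xi_2^2)$.

  \item \textbf{Metaclass IV}, type $[11\,1\overline1\,1\overline1]$.
    The matrix is
    \[
      \begin{pmatrix}
        \diag(\alpha_1,\alpha_2,\alpha_3)&\diag(-\beta_1,-\beta_2,\alpha_4)\\
        \diag(\beta_1,\beta_2,\alpha_4)&\diag(\alpha_1,\alpha_2,\alpha_3)
      \end{pmatrix}.
    \]
    We have $\alpha_1=\alpha_2$, $\beta_1=\beta_2$, $\alpha_4\neq0$
    and $g_\pm=\diag(1,t^\pm,t^\pm,-1)$, where
    \[
      D_1=\frac{(\alpha_2-\alpha_3)^2+\beta_2^2-\alpha_4^2}{\beta_2\alpha_4},
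      \qquad t^\pm=\frac12\Big(-D_1\pm\sqrt{D_1^2+4}\Big).
    \]
    If $\kappa$ is invertible, then also $\alpha_3^2\neq\alpha_4^2$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  The two cones are distinct, so at least one of them, say $N(g)$, is
  a proper subset of $\cF$. We choose the sign of $g$ and the form
  $\omega$ as in Section \ref{sec:hodge}. Since $\cF$ contains no
  plane, Proposition \ref{prop:rep} gives \eqref{eq:rep}. As
  $\cF\neq V$, Proposition \ref{prop:factor} shows that $\beta\neq0$
  and that $\cF$ is the zero set of $gg'$. Replacing $\omega$ by
  $-\omega$ changes the signs of $\beta$ and $\rho$, so we may assume
  that $\beta>0$. It remains to choose a basis adapted to $A$.

  \medskip
  \textbf{Metaclasses I and IV.} Suppose that $A$ is not null. By (b),
  $A=be^{03}+ae^{12}$ in some frame. Then $\kappa F=\alpha F+\beta\,{\ast F}$
  for $F=e^{01},e^{02},e^{23},e^{31}$, while
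  \[
    \kappa e^{03}=\gamma e^{03}+re^{12},\qquad
    \kappa e^{12}=-se^{03}+\gamma e^{12},
  \]
  where $\gamma=\alpha+\rho ab$, $r=\beta+\rho a^2$ and
  $s=\beta-\rho b^2$. Also,
  \[
    g'(\xi)=r(\xi_0^2-\xi_3^2)-s(\xi_1^2+\xi_2^2).
  \]
  Both $r$ and $s$ are non-zero since $\cF$ contains no plane, and
  $r\neq s$ since $\cF\neq N(g)$. At least one of them is positive
  since $\beta>0$.

  Put $\sigma=\operatorname{sgn}(rs)$, $\tau=\sqrt{|r/s|}$ and
  $\mu=r/\tau$, so that $s\tau=\sigma\mu$. After multiplying $e^1$ and
  $e^2$ by $\sqrt\tau$, the matrix of $\kappa$ is
  \begin{equation}
  \label{eq:matrix}
    \begin{pmatrix}
      \diag(\alpha,\alpha,\gamma)&\diag(-\beta,-\beta,-\sigma\mu)\\
      \diag(\beta,\beta,\mu)&\diag(\alpha,\alpha,\gamma)
    \end{pmatrix},
  \end{equation}
  and $g$ and $g'/r$ are the Lorentz forms $\diag(1,t,t,-1)$ with
  $t=-\tau$ and $t=-\tau s/r$. These two values of $t$ are distinct,
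  with product $\sigma$ and sum $-(r+s)/\mu$. Since
  \[
    (\gamma-\alpha)^2=(r-\beta)(\beta-s)=\beta(r+s)-\beta^2-\sigma\mu^2,
  \]
  they are the roots of
  \[
    t^2+Dt+\sigma=0,\qquad\text{where}\quad
    D=\frac{(\gamma-\alpha)^2+\beta^2+\sigma\mu^2}{\beta\mu}.
  \]
  The matrix \eqref{eq:matrix} is a direct sum of three $2\times2$
  blocks, with eigenvalues $\alpha\pm i\beta$, $\alpha\pm i\beta$ and
  $\gamma\pm\mu\sqrt{-\sigma}$, so it is diagonalisable over $\setC$.
  If $\sigma=1$, then $\mu>0$, and we have Metaclass I with
  $\beta_3=\mu$, $D_3=2$ and $D_1=D_2=D$. Here $D\neq2$ because the
  roots are distinct. If $\sigma=-1$, we have Metaclass IV with
  $\alpha_4=\mu$ and $D_1=D$. The real eigenvalues are then
  $\alpha_3\pm\alpha_4$, so invertibility gives
  $\alpha_3^2\neq\alpha_4^2$.

  \medskip
  \textbf{Metaclass II.} Suppose that $A$ is null. By (a),
  $A=m\wedge e^3$ with $g(e^3)=g(m,e^3)=0$, and by rescaling the two
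  factors we arrange that $g(m)=-2$. Choose orthogonal
  $e^1,e^2\in(e^3)^\perp$ with $g(e^1)=g(e^2)=-1$ and
  $m=e^2-\rho e^1$. Their orthogonal complement is a non-degenerate
  plane containing $e^3$, so it contains an $e^0$ with $g(e^0,e^3)=1$.
  Adding a multiple of $e^3$ to $e^0$, we arrange that
  $g(e^0)=-\rho/\beta$. In this basis $\det g=-1$, so
  $e^{0123}=\pm\omega$. We obtain the plus sign by replacing
  $(e^1,e^2)$ with $(-\rho e^2,-\rho e^1)$ if necessary, which
  preserves the other conditions. Now
  \[
    \beta g(\xi)=-\rho\xi_0^2+\beta(2\xi_0\xi_3-\xi_1^2-\xi_2^2),
    \qquad
    g(\xi\wedge A)=-g(m)\,g(\xi,e^3)^2=2\xi_0^2 .
  \]
  Hence $\beta g$ and $g'$ are the forms $g_\pm$ of Metaclass II with
  $\beta_1=\beta$. Both have determinant $-\beta^4$, so both are
  Lorentz forms. For $F=(E,B)$ we have
  $\langle A,F\rangle=E_1+\rho E_2$ and
  \[
    -\beta g(F)=-\rho(E_1^2+E_2^2)+\beta(2E_1B_2-2E_2B_1+E_3^2-B_3^2).
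  \]
  By \eqref{eq:rep},
  \[
    q(F)=2\alpha E\cdot B+\beta(2E_1B_2-2E_2B_1+E_3^2-B_3^2)+2E_1E_2 .
  \]
  Since $\kappa F=\frac12(\partial q/\partial B,\ \partial q/\partial E)$,
  this gives the matrix of Metaclass II with
  $\alpha_1=\alpha_2=\alpha$ and $\beta_1=\beta_2=\beta$. The operator
  $(\kappa-\alpha)^2+\beta^2$ sends $F$ to
  $2\beta(E_1e^{23}-E_2e^{31})$, so it is nilpotent of rank $2$. Thus
  each of $\alpha\pm i\beta$ is a triple eigenvalue with two Jordan
  blocks, and the Segre type is $[2\overline2\,1\overline1]$.

  \medskip
  \textbf{Other bases.} Consider any basis in which the matrix has the
  form listed for its Segre type. The non-real eigenvalues are the
  numbers $\alpha_j\pm i\beta_j$, and in Metaclass IV the real ones
  are $\alpha_3\pm\alpha_4$. So the matrix equals the one found above,
  except possibly for the position of the unrepeated pair
  $(\alpha_j,\beta_j)$ in Metaclass I and the sign of $\alpha_4$ in
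  Metaclass IV. The former is corrected by a cyclic permutation of
  $e^1,e^2,e^3$, which permutes the $D_i$ in the same way. The latter
  is corrected by exchanging $e^0$ and $e^3$, which changes only the
  sign of $\alpha_4$ in the matrix and replaces the stated $g_\pm$ by
  $-g_\mp$. Neither change affects the assertions, and by
  \eqref{eq:TR} equal matrices give equal equations for $\cF$.
\end{proof}

We end with three comments on the assumptions.

\medskip
\textbf{One cone is enough.} The proof used only that $\cF$ contains
no plane and properly contains a light cone. Under these assumptions
$\cF$ is therefore automatically a double light cone.

\medskip
\textbf{A single light cone.} If $\cF=N(g)$, Propositions
\ref{prop:rep} and \ref{prop:factor} still apply. The computations
above show that a null $A$ would give a second cone, and so would a
non-null $A$ with $r\neq s$. As $r-s=\rho(a^2+b^2)$, we get $A=0$ and
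$\kappa=\alpha\operatorname{Id}+\beta\,\ast$. This recovers the
Lorentzian case of the theorem of Favaro and Bergamin \cite{FB}.

\medskip
\textbf{Invertibility.} This assumption was needed only for the
inequality $\alpha_3^2\neq\alpha_4^2$. That is to be expected: by
Proposition \ref{prop:det}, adding a multiple of the identity to
$\kappa$ does not change $\cF$, and every $\kappa$ can be made
invertible in this way.

\end{document}
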